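\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qq}{\Q(q)}
\newcommand{\I}{\mathbb{I}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\la}{\lambda}
\newcommand{\vs}{\varsigma}
\newcommand{\ov}{\overline}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\wb}{w_\bullet}
\newcommand{\B}{\mathbf{B}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Uhat}{\widehat{\U}}
\newcommand{\Udot}{\dot{\U}}
\newcommand{\Ui}{{\U^{\imath}}}
\newcommand{\UA}{{}_\mA\U}
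\newcommand{\Uidot}{\dot{\U}^{\imath}}
\newcommand{\UAidot}{{}_\mA\dot{\U}^{\imath}}
\newcommand{\ipsi}{\psi_{\imath}}
\newcommand{\dia}{\diamondsuit_\imath}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Canonical bases for tensor products via $q$-exponentials]
{$\imath$-Canonical bases for tensor products via $q$-exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bao, Wang and Watanabe that tensoring with a based $\U$-module takes based $\Ui$-modules to based $\Ui$-modules, where $(\U,\Ui)$ is any quantum symmetric pair of finite type. The hard step, the integrality of the quasi-$\mathcal K$ matrix, is read off from one $q$-exponential identity. Neither the classification in real rank one nor $\imath$-divided powers are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $\U$ be a quantum group of finite type. A based $\U$-module is a finite-dimensional module together with a basis that behaves like a canonical basis, and Lusztig showed that such modules are closed under tensor products \cite[27.3]{Lu94}. For a quantum symmetric pair $(\U,\Ui)$, Bao and Wang \cite{BW18a, BW18b} equipped every based $\U$-module with an $\imath$-canonical basis, making it a based $\Ui$-module.

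Bao, Wang and Watanabe \cite[Theorem~4]{BWW20} proved a common generalization: if $M$ is a based $\Ui$-module and $N$ is a based $\U$-module, then $M\otimes N$ carries an $\imath$-canonical basis and is a based $\Ui$-module. They applied it to the parabolic category $\mathcal O$ of ortho-symplectic Lie superalgebras. The purpose of this paper is to give a simpler proof of their tensor product theorem, which is Theorem~\ref{thm:main} below.

\subsection{}

The bar involution on $M\otimes N$ is defined by an element $\Theta^\imath$ built from the intertwiner, or quasi-$\mathcal K$ matrix, $\Upsilon$. The proof in \cite{BWW20} quotes two results about these elements. One is Kolb's result that the first leg of $\Theta^\imath$ lies in $\Ui$ \cite[Proposition~3.10]{Ko20}. The other, which carries most of the difficulty, is the integrality of $\Upsilon$ \cite[Theorem~5.3]{BW18b}.

We know of two earlier proofs of integrality. In \cite{BW18b} it is verified by computation for each of the eight types of real rank one. The $\imath$-canonical bases of the modified rank one algebras are then constructed and used to reach higher rank. In \cite{BW21} this is replaced by the construction of bar-invariant integral elements of $\Uidot$, the $\imath$-divided powers. These are treated separately for three classes of white nodes, one of which is the subject of \cite{BeW18}. Recently Kolb and Yakimov \cite{KY26} found a conceptual construction of the bar involution on $\Ui$ and of $\Theta^\imath$. It is carried out over a field, and so concerns a different part of the theory.

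\subsection{}

Our approach is to exponentiate the equation that defines $\Upsilon$. For a generator $F+\kappa K^{-1}+C$ of $\Ui$, where $C\in\U^+K^{-1}$, this equation reads
\[
(F+\kappa K^{-1}+C)\,\Upsilon=\Upsilon\,(\ov C+\kappa K+F).
\]
We show in Proposition~\ref{prop:exp} that it is the linear term of an identity of power series
\[
e(zF)\,g(zK^{-1})\,e(zC)\,\Upsilon=\Upsilon\,e(z\ov C)\,g(zK)\,e(zF),
\]
where $e$ is the $q$-exponential and $g$ has scalar coefficients. The coefficients of the four exponentials are ordinary divided powers, up to units. The two factors $g$ become integral when both sides are divided by a suitable scalar series. So the identity moves $\Upsilon$ past $F^{(n)}$ without introducing denominators, and the integrality of $\Upsilon$ follows by induction on weights. No integral element of $\Uidot$ has to be constructed for this.

Kolb's result, in the form needed here, and the involutivity of the bar map on $M\otimes N$ then follow together from a formula for this map on a spanning set.

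\subsection{}

From the theory of quantum symmetric pairs we take only what is needed to state the theorem: the coideal subalgebra $\Ui$, its modified form, and the existence of its bar involution and of $\Upsilon$. Everything else we quote is standard material from \cite{Lu94}.

Several ideas used below come from earlier work. The recursion for $\Upsilon$ in Lemma~\ref{lem:rec}(1) is from \cite{BW18a, BK19}. Induction from highest weight vectors is used to prove integrality in \cite{BW16, BW21}. Ordered products of divided powers of $F$ and $C$ appear in \cite[\S5]{BW21}, and the related $q$-Hermite polynomials were brought into the subject in \cite{CKY21, KY21}. Lemma~\ref{lem:Theta} is a variant of arguments in \cite[\S3]{BW18a} and \cite{Ko20}. The final application of Lusztig's lemma, with its partial order, is that of \cite{BWW20}. To our knowledge, the new ingredients are Proposition~\ref{prop:exp} and its use in proving integrality.

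\subsection{}

Section~\ref{sec:setup} fixes the notation. The exponential identity and the integrality of $\Upsilon$ are proved in Section~\ref{sec:int}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:tensor}.

\section{Quantum symmetric pairs and based modules}
\label{sec:setup}

\subsection{}

We use the conventions of \cite{Lu94, BW18b}. Thus $\U$ is the quantum group over $\Qq$ of a root datum $(Y,X,\dots)$ of finite type $(\I,\cdot)$, with bar involution $\psi(u)=\ov u$ and
\[
\Delta(E_i)=E_i\otimes 1+\tK_i\otimes E_i,\qquad \Delta(F_i)=1\otimes F_i+F_i\otimes \tK_i^{-1}.
\]
We regard $\Z\I$ as the root lattice in $X$, and write $\nu'>\nu$ if $0\ne\nu'-\nu\in\N\I$. (This relation is written $\nu'<\nu$ in \cite{BWW20}.) The element $\tK_i$ acts in weight $\nu$ by $q_i^{\langle i,\nu\rangle}$.

Let $\mA=\Z[q,q^{-1}]$, and let $\UA$ be the $\mA$-algebra generated by all $E_i^{(n)}$, $F_i^{(n)}$ and $K_\mu$. It is stable under $\psi$ and satisfies $\Delta(\UA)\subset\UA\otimes_\mA\UA$. The integral form of the modified algebra $\Udot$ is ${}_\mA\Udot=\bigoplus_{\la\in X}\UA\one_\la$. The braid operators $T_w=T''_{w,+1}$ and the skew derivations ${}_ir$ of $\U^+$ satisfy \cite[41.1.3, 38.1.6]{Lu94}
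\begin{align}
T_w(E_j^{(n)})\in\UA^+ &\quad\text{if } w(j)>0, \label{eq:T1}\\
{}_ir(y)=0 &\quad\text{if } y\in\U^+ \text{ and } T_{s_i}(y)\in\U^+. \label{eq:T2}
\end{align}
The quasi-$\mathcal R$ matrix $\Theta=\sum_{\mu\in\N\I}\Theta_\mu$ satisfies \cite[4.1.2, 24.1.6]{Lu94}
\begin{equation}\label{eq:R}
\Theta_0=1\otimes1,\qquad \Theta_\mu\in\UA^-_{-\mu}\otimes_\mA\UA^+_\mu,\qquad
\Delta(\psi u)\,\Theta=\Theta\,(\psi\otimes\psi)\Delta(u)\quad(u\in\U).
\end{equation}

Grade $\U$ by $\deg E_i=1$, $\deg F_i=-1$, $\deg K_\mu=0$. Let $\Uhat$ be the algebra of formal sums $\sum_{h\in\Z}u_h$, where $u_h\in\U$ has degree $h$ and vanishes for $h\ll0$. It acts on every finite-dimensional weight $\U$-module.

\subsection{}

Fix a Satake diagram $(\I=\I_\bullet\sqcup\I_\circ,\tau)$, and let $\wb$ be the longest element of the Weyl group of $\I_\bullet$. For $i\in\I_\circ$ we have parameters $\vs_i,\kappa_i\in\mA$, and for $i\in\I_\bullet$ we put $\vs_i=\kappa_i=0$. The subalgebra $\Ui\subset\U$ is generated by the $E_j$ with $j\in\I_\bullet$, the $K_\mu$ with $\wb\tau\mu=-\mu$, and
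\[
B_i=F_i+\kappa_i\tK_i^{-1}+C_i,\qquad\text{where } C_i=\vs_i\,T_{\wb}(E_{\tau i})\tK_i^{-1}\qquad(i\in\I).
\]
It satisfies $\Delta(\Ui)\subset\Ui\otimes\U$ \cite{Le99, Ko14}.

Call $i$ \emph{split} if $i\in\I_\circ$ and $\wb\tau i=i$. For $i\in\I_\circ$ this means that $\tau i=i$ and $i\cdot j=0$ for all $j\in\I_\bullet$, and then $C_i=\vs_iE_i\tK_i^{-1}$. The parameters obey the usual constraints \cite[\S3.2]{BW21}, which allow all the parameters of \cite{BW18b, BWW20}. Our computations use the following ones:
\begin{align}
&\ov{\kappa_i}=\kappa_i \text{ for all } i,\qquad \ov{\vs_i}=q_i^2\vs_i\text{ for split } i; \label{eq:P1}\\
&\text{if }\kappa_j\neq0,\text{ then $j$ is split and }\langle i,j\rangle\text{ is even for every split } i. \label{eq:P2}
\end{align}

The algebra $\Ui$ has a bar involution $\ipsi$, a $\Q$-algebra involution that inverts $q$ and the $K_\mu$ and fixes the other generators \cite{BK15}. The intertwiner is the unique element $\Upsilon=\sum_{\mu\in\N\I}\Upsilon_\mu\in\Uhat$ with $\Upsilon_0=1$, $\Upsilon_\mu\in\U^+_\mu$ and
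\begin{equation}\label{eq:Ups}
\ipsi(u)\,\Upsilon=\Upsilon\,\psi(u)\qquad(u\in\Ui);
\end{equation}
see \cite[Theorem~6.10]{BK19} and \cite[Theorem~4.8]{BW18b}.

\subsection{}

Let $X_\imath=X/\{\la+\wb\tau\la\mid\la\in X\}$, and write $[\la]$ for the class of $\la$. Weight $\Ui$-modules are graded by $X_\imath$, and the generators of $\Ui$ act homogeneously on them. If $M$ is such a module and $N$ is a weight $\U$-module, then $M\otimes N$ is a weight $\Ui$-module in which $M_\zeta\otimes N_\la$ has weight $\zeta+[\la]$. The modified algebra $\Uidot=\bigoplus_{\zeta\in X_\imath}\Ui\one_\zeta$ acts on $\Udot$, and $\UAidot$ is by definition the stabilizer of ${}_\mA\Udot$ \cite[\S3.7]{BW18b}. That is, for $u\in\Ui$,
\begin{equation}\label{eq:Aform}
u\one_\zeta\in\UAidot\iff u\one_\la\in{}_\mA\Udot\ \text{ for all }\la\in X\text{ with }[\la]=\zeta.
\end{equation}

\begin{definition}[\cite{BWW20}]\label{def:based}
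A \emph{based $\Ui$-module} is a finite-dimensional weight $\Ui$-module $M$ with a basis $\B^\imath$ such that
\begin{enumerate}
\item $\B^\imath$ consists of weight vectors;
\item $\UAidot$ preserves the $\mA$-span ${}_\mA M$ of $\B^\imath$;
\item the anti-linear map $\ipsi$ of $M$ fixing $\B^\imath$ satisfies $\ipsi(um)=\ipsi(u)\ipsi(m)$ for $u\in\Uidot$ and $m\in M$;
\item $\B^\imath$ descends to a $\Q$-basis of $L/q^{-1}L$, where $L$ is its span over $\Q[[q^{-1}]]\cap\Qq$.
\end{enumerate}
\end{definition}

Here anti-linearity refers to $q\mapsto q^{-1}$. Condition (4) holds for every basis. Based $\U$-modules $(N,\B)$ are defined in the same way using $X$, ${}_\mA\Udot$ and $\psi$ \cite[27.1.2]{Lu94}. We write $|b|$ for the weight of $b\in\B$, and $\mathcal L(M)$, $\mathcal L(N)$ for the $\Z[q^{-1}]$-spans of the bases.

\section{Integrality of the intertwiner}
\label{sec:int}

\subsection{}

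Fix $i\in\I$ and abbreviate $E_i,F_i,\tK_i,C_i,\kappa_i$ to $E,F,K,C,\kappa$. Put $p=q_i^2$ and $a=(q_i^{-1}-q_i)^{-1}$. The rescaled skew derivations $\partial_-=a\cdot{}_ir$ and $\partial_+=a\cdot r_i$ of $\U^+$ send $E_j$ to $\delta_{ij}a$. For $x,y\in\U^+$ they satisfy \cite[1.2.13, 3.1.6]{Lu94}
\begin{align}
\partial_-(xy)&=\partial_-(x)\,y+KxK^{-1}\,\partial_-(y), \label{eq:Leib}\\
Fy+K^{-1}\partial_-(y)&=yF+\partial_+(y)K. \label{eq:comm}
\end{align}
Moreover $\partial_+=\sigma\partial_-\sigma$, where $\sigma$ is the anti-automorphism of $\U$ that fixes all $E_j,F_j$ and inverts all $K_\mu$. We apply $\partial_\pm$ termwise to elements of $\prod_\mu\U^+_\mu$. Define $x_\pm\in\U^+$ and $\gamma\in\Qq$ by
\[
x_-=\kappa+KC,\qquad x_+=\kappa+\ov CK^{-1},\qquad
\gamma=\begin{cases}ap\vs_i&\text{if $i$ is split},\\ 0&\text{otherwise},\end{cases}
\]
so that $B_i=F+K^{-1}x_-$ and $\ov{B_i}=F+x_+K$.

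\begin{lem}\label{lem:rec}
{\quad}
\begin{enumerate}
\item We have $\partial_-\Upsilon=x_-\Upsilon$ and $\partial_+\Upsilon=\Upsilon x_+$.
\item We have $\partial_-x_-=\partial_+x_+=\gamma$.
\item If $i$ is split and $\Upsilon_\mu\ne0$, then $\langle i,\mu\rangle$ is even.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Subtracting \eqref{eq:comm} for $y=\Upsilon$ from $B_i\Upsilon=\Upsilon\ov{B_i}$ gives
\[
K^{-1}(x_-\Upsilon-\partial_-\Upsilon)=(\Upsilon x_+-\partial_+\Upsilon)K.
\]
Both sides vanish, since $K^{-1}\U^+\cap\U^+K=0$.

(2) If $i\in\I_\bullet$, then $x_\pm=0$. If $i$ is split, then $x_-=x_+=\kappa+p\vs_iE$ by \eqref{eq:P1}. Otherwise $x_-$ and $x_+$ are scalar multiples of $y=T_{\wb}(E_{\tau i})$ and $\ov y$, respectively, and $s_i\wb(\tau i)>0$. Then $T_{s_i}(y)=T_{s_i\wb}(E_{\tau i})\in\U^+$ by \eqref{eq:T1}, so $\partial_-y=0$ by \eqref{eq:T2}. By \eqref{eq:comm} this says that $[F,y]\in\U^+K$. Hence $[F,\ov y]\in K^{-1}\U^+$, which says that $\partial_+\ov y=0$.

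(3) We use induction on $\mu$. If $\mu\neq0$, then ${}_jr(\Upsilon_\mu)\ne0$ for some $j$ \cite[1.2.15]{Lu94}. By (1) for the node $j$, we have $j\in\I_\circ$, and $\Upsilon_{\mu-j-\wb\tau j}\neq0$ or $\kappa_j\Upsilon_{\mu-j}\ne0$. In the first case $\langle i,j+\wb\tau j\rangle=2\langle i,j\rangle$, since $\wb$ and $\tau$ fix $i$. In the second case $\langle i,j\rangle$ is even by \eqref{eq:P2}.
\end{proof}

\subsection{}

Let $z$ be a central variable. Put
\[
\{n\}=\frac{p^n-1}{p-1},\qquad \{n\}!=\{1\}\cdots\{n\}=q_i^{n(n-1)/2}[n]_i^!,\qquad e(z)=\sum_{n\ge0}\frac{z^n}{\{n\}!}.
\]
To $y\in\prod_\mu\U^+_\mu$ we attach two $q$-Taylor series in $\Uhat[[z]]$:
\[
S_-(y)=\sum_{n\ge0}\frac{z^n}{\{n\}!}\,K^{-n}\,\partial_-^n(y),\qquad
S_+(y)=\sum_{n\ge0}\frac{z^n}{\{n\}!}\,\partial_+^n(y)\,K^{n}.
\]

\begin{lem}\label{lem:shift}
The maps $S_\pm$ are algebra homomorphisms, and
\[
e(zF)\,S_-(y)=S_+(y)\,e(zF).
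\]
\end{lem}

\begin{proof}
Working degree by degree, we may restrict to $\U^+$. Iterating \eqref{eq:Leib}, with $\partial_-(KxK^{-1})=pK\partial_-(x)K^{-1}$, gives the $q$-Leibniz rule
\[
\frac{\partial_-^n(xy)}{\{n\}!}=\sum_{k+l=n}K^l\,\frac{\partial_-^k(x)}{\{k\}!}\,K^{-l}\,\frac{\partial_-^l(y)}{\{l\}!}.
\]
So $S_-$ is multiplicative, and hence so is $S_+=\sigma S_-\sigma$. It now suffices to check the identity for $y=E_j$, where $S_\pm(E_j)=E_j+\delta_{ij}azK^{\pm1}$. For $j\ne i$ it is clear. For $j=i$ its coefficient of $z^n$ is the usual commutation formula
\[
EF^n-F^nE=a\{n\}\big(F^{n-1}K^{-1}-KF^{n-1}\big). \qedhere
\]
\end{proof}

Let $D$ be the $q$-derivative in $z$, given by $Dz^n=\{n\}z^{n-1}$. For power series $f,h$ with possibly noncommuting coefficients, we have $f(pz)=f(z)+(p-1)z\,Df$ and
\[
D(fh)=(Df)\,h+f(pz)\,Dh=f\,Dh+(Df)\,h(pz).
\]
Note that $D\,e(zu)=u\,e(zu)$ for $u\in\U$. Define $g\in\Qq[[z]]$ by
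\[
g(0)=1,\qquad Dg=(\kappa+\gamma z)\,g.
\]
Thus $g=1$ unless $i$ is split.

\begin{prop}\label{prop:exp}
The following identity holds in $\Uhat[[z]]$:
\begin{equation}\label{eq:exp}
e(zF)\,g(zK^{-1})\,e(zC)\,\Upsilon=\Upsilon\,e(z\ov C)\,g(zK)\,e(zF).
\end{equation}
\end{prop}

\begin{proof}
By definition, $DS_-(y)=K^{-1}S_-(\partial_-y)$ and $DS_+(y)=S_+(\partial_+y)K$. By Lemma~\ref{lem:rec}(2), $S_\pm(x_\pm)=x_\pm+\gamma zK^{\pm1}$. As $S_\pm$ are multiplicative, Lemma~\ref{lem:rec}(1) gives
\begin{align*}
DS_-(\Upsilon)&=(\kappa K^{-1}+\gamma zK^{-2}+C)\,S_-(\Upsilon),\\
DS_+(\Upsilon)&=S_+(\Upsilon)\,(\kappa K+\gamma zK^{2}+\ov C).
\end{align*}
We also have
\[
g(pzK^{-1})\,C=C\,g(zK^{-1}),\qquad \ov C\,g(pzK)=g(zK)\,\ov C,
\]
because either $g=1$, or $C$ and $\ov C$ have weight $i$. By the product rules for $D$, the series $g(zK^{-1})e(zC)\Upsilon$ and $\Upsilon e(z\ov C)g(zK)$ therefore solve the equations for $S_-(\Upsilon)$ and $S_+(\Upsilon)$, respectively. A solution is determined by its constant term, so
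\[
S_-(\Upsilon)=g(zK^{-1})\,e(zC)\,\Upsilon,\qquad S_+(\Upsilon)=\Upsilon\,e(z\ov C)\,g(zK).
\]
Now take $y=\Upsilon$ in Lemma~\ref{lem:shift}.
\end{proof}

\subsection{}

The series $e(zF)$, $e(zC)$ and $e(z\ov C)$ have coefficients in $\UA$. Indeed, $C^n/\{n\}!$ is a power of $q$ times $\vs_i^nT_{\wb}(E_{\tau i}^{(n)})K^{-n}$, so this follows from \eqref{eq:T1} and the $\psi$-stability of $\UA$.

The series $g$ need not be integral. However $(p-1)a=-q_i$, so
\[
g(pz)/g(z)=1+(p-1)(\kappa z+\gamma z^2)
\]
lies in the multiplicative group $1+z\mA[[z]]$. It follows that
\begin{equation}\label{eq:ratio}
g(q_i^lz)/g(q_i^mz)\in1+z\mA[[z]]\qquad\text{whenever } l\equiv m \pmod 2.
\end{equation}

\begin{prop}\label{prop:int}
We have $\Upsilon_\mu\in\UA^+$ for all $\mu$.
\end{prop}

\begin{proof}
Let $V$ be the simple $\U$-module of dominant highest weight $\la$, with highest weight vector $\eta$ and $\mA$-form ${}_\mA V=\UA^-\eta$. We show by descending induction on $\nu$ that $\Upsilon({}_\mA V_\nu)\subset{}_\mA V$. This holds for $\nu=\la$, as $\Upsilon\eta=\eta$. For $\nu<\la$, the $\mA$-module ${}_\mA V_\nu$ is spanned by vectors $F_i^{(n)}v$ with $i\in\I$, $n\geq1$ and $v\in{}_\mA V_{\nu+ni}$.

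Fix such $i,n,v$, and put $m=\langle i,\nu\rangle$ and $g_\pm=g(zK^{\pm1})/g(q_i^mz)$. Applying \eqref{eq:exp} to $v$ and dividing by the scalar series $g(q_i^mz)$, we get
\[
e(zF)\,g_-\,e(zC)\,\Upsilon v=\Upsilon\,e(z\ov C)\,g_+\,e(zF)\,v.
\]
On each weight component of $e(zC)\Upsilon v$ and of $e(zF)v$, the operators $g_\pm$ act by scalars in $1+z\mA[[z]]$. This is trivial if $i$ is not split. If $i$ is split, it follows from \eqref{eq:ratio}, since by Lemma~\ref{lem:rec}(3) each weight $\nu'$ that occurs has $\langle i,\nu'\rangle\equiv m\pmod 2$.

By induction $\Upsilon v\in{}_\mA V$, so the left-hand side lies in ${}_\mA V[[z]]$. The coefficient of $z^n$ on the right-hand side is $\Upsilon\big(F^nv/\{n\}!+v'\big)$, where $v'\in{}_\mA V$ collects the terms with fewer than $n$ factors $F$. These terms have weights $>\nu$, so $\Upsilon v'\in{}_\mA V$ by induction. Hence $\Upsilon F^{(n)}v\in{}_\mA V$, which completes the induction.

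Finally, let $\xi$ be the canonical basis vector of lowest weight in $V$. Then ${}_\mA V=\UA^+\xi$ \cite[21.1.2]{Lu94}, so $\Upsilon_\mu\xi\in\UA^+_\mu\xi$. For $\la$ sufficiently dominant, the map $y\mapsto y\xi$ is injective on $\U^+_\mu$. The proposition follows.
\end{proof}

\section{The $\imath$-canonical basis of a tensor product}
\label{sec:tensor}

\subsection{}

Let $(M,\B^\imath)$ be a based $\Ui$-module and $(N,\B)$ a based $\U$-module. We regard $\Uhat\otimes\End N$ as the algebra of $\B\times\B$ matrices over $\Uhat$. It acts on $\Uhat\otimes N$, and this action commutes with right multiplication by $\Uhat$ on the first factor. Only finitely many degrees of $\U$ act nontrivially on $N$. So $\Theta$ defines such a matrix, and $\Delta$ extends to a homomorphism $\Uhat\to\Uhat\otimes\End N$. As in \cite{BW18a, BWW20}, put
\[
\Theta^\imath=\Delta(\Upsilon)\,\Theta\,(\Upsilon^{-1}\otimes1)\in\Uhat\otimes\End N.
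\]
Modulo terms that strictly raise the weight in $N$, the three factors are $\Upsilon\otimes1$, $1\otimes 1$ and $\Upsilon^{-1}\otimes1$. Hence the entries of $\Theta^\imath$ satisfy
\begin{equation}\label{eq:tri}
\Theta^\imath_{b'b}=\delta_{b'b}\qquad\text{unless } |b'|>|b|.
\end{equation}
Call a weight vector $\eta\in N$ \emph{singular} if $E_i\eta=0$ for all $i$. In that case $\psi\eta$ is singular of the same weight.

\begin{lem}\label{lem:Theta}
The entries of $\Theta^\imath$ lie in $\Ui\cap\UA$. The resulting anti-linear map
\[
\ipsi:=\Theta^\imath\circ(\ipsi\otimes\psi):M\otimes N\longrightarrow M\otimes N
\]
is an involution, preserves weight spaces, and satisfies $\ipsi(ut)=\ipsi(u)\ipsi(t)$ for $u\in\Ui$ and $t\in M\otimes N$.
\end{lem}

\begin{proof}
We first claim that the $\Ui$-module $\Ui\otimes N$ is generated by the vectors $x\otimes\eta$ with $x\in\Ui$ and $\eta$ singular. Since $B_i-F_i\in\U^0\U^+$, the element $\Delta(B_i)-1\otimes F_i$ lies in $\U\otimes\U^0\U^+$, hence in $\Ui\otimes\U^0\U^+$ by the coideal property. So for $v\in N_{\nu+i}$ we have
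\[
x\otimes F_iv\in\Delta(B_i)(x\otimes v)+\sum_{\nu'>\nu}\Ui\otimes N_{\nu'}.
\]
By complete reducibility, $N_\nu$ is spanned by singular vectors and such vectors $F_iv$. The claim follows by descending induction on $\nu$.

Now consider $\Psi=\Theta^\imath\circ(\ipsi\otimes\psi):\Ui\otimes N\to\Uhat\otimes N$. By \eqref{eq:Ups},
\[
\Psi(t)=\Delta(\Upsilon)\,\Theta\cdot(\psi\otimes\psi)(t)\cdot\Upsilon^{-1}.
\]
So \eqref{eq:R} and \eqref{eq:Ups} give $\Psi(\Delta(u)t)=\Delta(\ipsi u)\Psi(t)$ for $u\in\Ui$. If $\eta$ is singular, then on $\Uhat\otimes\eta$ the matrix $\Theta$ acts as $1$ and $\Delta(\Upsilon)$ acts as $\Upsilon\otimes 1$, so $\Theta^\imath$ acts as $1$. Therefore
\[
\Psi\big(\Delta(u)(x\otimes\eta)\big)=\Delta(\ipsi u)(\ipsi x\otimes\psi\eta)\qquad(u,x\in\Ui).
\]
By the claim, $\Psi$ preserves $\Ui\otimes N$. As $\Psi(1\otimes b)=\sum_{b'}\Theta^\imath_{b'b}\otimes b'$, the entries of $\Theta^\imath$ lie in $\Ui$.

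By Proposition~\ref{prop:int} and \eqref{eq:R}, all homogeneous components of $\Upsilon^{-1}=\sum_{k\ge0}(1-\Upsilon)^k$ and of the entries of $\Delta(\Upsilon)$ and $\Theta$ lie in $\UA$. The same then holds for each $\Theta^\imath_{b'b}$. This element lies in $\Ui$, so it has finitely many components and belongs to $\UA$.

For $b_1\in\B^\imath$, the $\Ui$-linear map $\Ui\otimes N\to M\otimes N$, $x\otimes v\mapsto xb_1\otimes v$, intertwines $\Psi$ with $\ipsi$. Hence $M\otimes N$ is spanned by the vectors $u(m\otimes\eta)$ with $u\in\Ui$, $m\in M$ and $\eta$ singular, and
\[
\ipsi\big(u(m\otimes\eta)\big)=\ipsi(u)(\ipsi m\otimes\psi\eta).
\]
The remaining assertions follow from this formula. For the one on weights, take $m$ to be a weight vector and $u$ a monomial in the generators of $\Ui$.
\end{proof}

\subsection{}

We can now prove the theorem of Bao, Wang and Watanabe.

\begin{thm}\label{thm:main}
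Let $(M,\B^\imath)$ be a based $\Ui$-module and $(N,\B)$ a based $\U$-module. Put $\mathcal L=\mathcal L(M)\otimes_{\Z[q^{-1}]}\mathcal L(N)$.
\begin{enumerate}
\item For $b_1\in\B^\imath$ and $b_2\in\B$, the set $b_1\otimes b_2+q^{-1}\mathcal L$ contains exactly one $\ipsi$-invariant element $b_1\dia b_2$.
\item The difference $b_1\dia b_2-b_1\otimes b_2$ is a $q^{-1}\Z[q^{-1}]$-linear combination of the $b_1'\otimes b_2'$ with $b_1'\in\B^\imath$, $b_2'\in\B$ and $|b_2'|>|b_2|$.
\item The set $\B^\imath\dia\B$ of all $b_1\dia b_2$ is a basis of $M\otimes N$ over $\Qq$, of ${}_\mA M\otimes_\mA{}_\mA N$ over $\mA$, and of $\mathcal L$ over $\Z[q^{-1}]$.
\item The pair $(M\otimes N,\B^\imath\dia\B)$ is a based $\Ui$-module.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:Aform}, elements of $\Ui\cap\UA$ preserve ${}_\mA M$. So Lemma~\ref{lem:Theta} and \eqref{eq:tri} give
\[
\ipsi(b_1\otimes b_2)\in b_1\otimes b_2+\sum_{b_1'\in\B^\imath,\ |b_2'|>|b_2|}\mA\;b_1'\otimes b_2'.
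\]
Lusztig's lemma \cite[24.2.1]{Lu94} applies to an anti-linear involution that is unitriangular over $\mA$ on a finite partially ordered basis. It says that each basis vector becomes invariant after adding a suitable $q^{-1}\Z[q^{-1}]$-combination of the vectors strictly preceding it. Applied to each weight space of $M\otimes N$, it yields invariant weight vectors $b_1\dia b_2$ as in (2). Part (3) follows by unitriangularity. An invariant element of $q^{-1}\mathcal L$ has bar-invariant coordinates in $q^{-1}\Z[q^{-1}]$ with respect to $\B^\imath\dia\B$, so it is zero. This proves (1).

For (4), only condition (2) of Definition~\ref{def:based} remains to be checked. Let $u\in\Ui$ with $u\one_\zeta\in\UAidot$. Let $b_1\in\B^\imath$ have weight $\zeta'$, and let $b_2\in\B$ satisfy $\zeta'+[\,|b_2|\,]=\zeta$. Write $\Delta(u)(1\otimes b_2)=\sum_{b\in\B}u_b\otimes b$ with $u_b\in\Ui$. For each $\la$ with $[\la]=\zeta'$ we have $u\one_{\la+|b_2|}\in{}_\mA\Udot$. Hence, in the $\U$-module $\Udot\otimes N$,
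\[
\sum_b u_b\one_\la\otimes b=(u\one_{\la+|b_2|})\cdot(\one_\la\otimes b_2)\in{}_\mA\Udot\otimes_\mA{}_\mA N.
\]
By \eqref{eq:Aform}, $u_b\one_{\zeta'}\in\UAidot$ for all $b$. Therefore $u(b_1\otimes b_2)=\sum_bu_bb_1\otimes b$ lies in ${}_\mA M\otimes_\mA{}_\mA N$, as required.
\end{proof}

\begin{rem}
In Section~\ref{sec:int}, the finite type assumption is used only in the last paragraph of the proof of Proposition~\ref{prop:int}. The rest of that section applies to quantum symmetric pairs of Kac-Moody type with $X$-regular and $Y$-regular root datum. It recovers the result of \cite{BW21} that $\Upsilon$ preserves the $\mA$-forms of the integrable highest weight modules.
\end{rem}

\end{document}
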